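\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cL{\mathcal L}
\def\cJ{\mathcal J}
\def\qi{\mathbf i}
\def\qj{\mathbf j}
\def\qk{\mathbf k}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[The number of Gribov copies]
{Exponential Growth of the Number of Gribov Copies in the First Gribov Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of Gribov copies in the first Gribov region grows
exponentially with the volume. For $SU(N)$ lattice gauge theory with the
Wilson action, in every dimension $d\geq 2$ and at every coupling, the Landau
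gauge functional on a torus of volume $V$ has between $e^{cV}$ and $e^{CV}$
local minima, except on an event of exponentially small probability. Minima
are counted up to continuous degeneracy. The lower bound also holds in the
continuum, for Gaussian random connections.

Both results come from gauge fields for which the functional is a sum of
squares with exactly two ground states. We show that a large cube filled with
such a field can be kept in either state, whatever the field outside may be.
\end{abstract}
\maketitle

\section{Introduction}

A gauge condition is meant to select one field from each orbit of the gauge
group. Gribov \cite{gribov} found that the Landau condition does not do so in
a nonabelian theory, and Singer \cite{singer} traced the failure to topology.
Gribov proposed to keep only those solutions at which the Faddeev-Popov
operator is nonnegative. They form the first Gribov region, which contains the
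local minima of the $L^2$ norm along each orbit. Every orbit meets this
region, and some orbits meet it more than once \cite{stf,dz,vb}.

It has long been expected, by analogy with spin glasses, that the number of
local minima on a typical orbit grows exponentially with the volume. The
evidence is numerical; see \cite{mpr,hms,ms} and the review \cite{maas}. On a
lattice Morse theory provides exponentially many critical points, but it
guarantees only one minimum. To our knowledge the expected growth has not been
proved for a nonabelian group at any coupling. In this paper we prove it for
all the groups $SU(N),$ all dimensions $d\geq2,$ and all couplings.

\subsection{The Landau gauge functional}
Throughout, $G=SU(N)$ with $N\geq2,$ and $d\geq2.$ Matrices carry the inner
product $\la X,Y\ra={\rm Re\ tr}\,XY^*.$

\subsubsection{Lattice gauge fields}
A gauge field on $(\Z/L\Z)^d$ assigns an element $U_{xy}\in G$ to each link
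$xy,$ where $y=x+e_\mu.$ Its Landau gauge functional is
\begin{equation}\label{latE}
\cE_U(g)=\sum_{xy}|g_xU_{xy}-g_y|^2=\sum_{xy}|g_xU_{xy}g_y^{-1}-1|^2,
\end{equation}
where $g$ is a map from the sites to $G.$ The critical points of $\cE_U$ are
the transformations which put $U$ in Landau gauge.

Local minima are never isolated, since $g$ may be multiplied on the left by a
constant. We therefore call a connected component of a sublevel set
$\{\cE_U\leq c\}$ a {\em well} if each of its points is a local minimum with
value $c,$ and we write $\cN(U)$ for the number of wells. If the critical
points are nondegenerate modulo constants, $\cN(U)$ is the number of local
minima modulo constants. In general it is a lower bound for that number. If $U$
is irreducible, different wells give different gauge-fixed fields.

Our main result (Theorem \ref{wilson}) is that, for the Wilson measure at any
inverse coupling $\beta,$
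\begin{equation}\label{mainbound}
e^{c_\beta L^d}\leq\cN(U)\leq e^{CL^d}
\end{equation}
with probability at least $1-e^{-c_\beta L^d},$ where $c_\beta>0$ and $L$ is
large.

\subsubsection{Connections}
For an $\mathfrak{su}(N)$-valued one-form $A$ of class $L^2$ on $\R^d/L\Z^d,$
the functional is
\begin{equation}\label{conE}
\cE_A(g)=\int|dg-gA|^2=\|gAg^{-1}-dg\,g^{-1}\|_{L^2}^2 .
\end{equation}
As in \cite{dz}, it is defined on $G$-valued maps of Sobolev class $H^1.$
Wells and the number $\cN(A)$ are defined as before. We prove the lower bound
in (\ref{mainbound}) for Gaussian random connections (Theorem \ref{gauss}).
Thus exponential growth does not depend on the presence of a lattice.

\subsection{Outline of the paper}
For Ising spin glasses, Newman and Stein \cite{ns} obtain exponentially many
metastable states from local patterns of couplings which occur with positive
density. Our argument has the same outline. The difficulty is to find the
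pattern. The spins $g_x$ are continuous, and all the couplings in (\ref{latE})
have the same strength, so that a region cannot be isolated from its
surroundings by weak bonds.

Section 2 shows how to obtain such a pattern from a gauge field with exactly
two ground states which are exchanged by reflections. In a cube of side $R$
filled with this field, an interface between the two states costs an energy of
order $R^{d-1}.$ We surround the cube by a shell where the field is trivial,
and show that the boundary and the exterior can then favor one state only by
$o(R^{d-1}).$ It follows that $n$ such cubes give $2^n$ wells (Proposition
\ref{main}). The use of interface energy to produce local minimizers is
familiar from the work of Kohn and Sternberg \cite{ks}.

Section 3 gives two examples of such fields, one on the lattice (Theorem
\ref{latmed}) and one in the continuum (Theorem \ref{conmed}). In Section 4 we
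apply them to random gauge fields.

\section{Two-phase media and local minima}

In this section we treat the lattice and the continuum together. The words
``gauge field'' refer to either case, and in the continuum all maps are of
class $H^1.$

\subsection{Some analytical preliminaries}
A {\em cell} is a cube $Q=x+[0,1]^d$ with $x\in\Z^d.$ We write $3Q$ and $5Q$
for the concentric cubes of side $3$ and $5.$ For a matrix-valued map $f$ let
$$D_Q(f)=\int_Q|df|^2\qquad\text{or}\qquad
D_Q(f)=2^{1-d}\sum_{xy\subset Q}|f_y-f_x|^2,$$
according to the case. If $S$ is a union of cells, $|S|$ is the number of its
cells and $D(f;S)=\sum_{Q\subset S}D_Q(f).$ On the lattice, $L^2$ norms are
sums over sites or links.

\subsubsection{Interpolation of $G$-valued maps}
The following is a version of the averaged projection of Hardt, Kinderlehrer
and Lin \cite{hkl,hl}.

\begin{Proposition}\label{interp}
Let $k_0,k_1$ be $G$-valued maps, let $\chi$ be a Lipschitz function with
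values in $[0,1],$ and let $S$ be a union of cells. There is a $G$-valued map
$k,$ equal to $k_0$ where $\chi=0$ and to $k_1$ where $\chi=1,$ such that
$$D(k;S)\leq C\big(D(k_0;S)+D(k_1;S)+{\rm Lip}(\chi)^2|S|\big).$$
In the continuum $S$ may be any open set, with $|S|$ its volume.
\end{Proposition}

\begin{proof}
For a square matrix $X,$ let $X'$ consist of its first $N-1$ columns, and let
$s(X)$ be the least singular value of $X'.$ If $s(X)>0,$ let $\pi(X)$ be the
element of $G$ whose first $N-1$ columns are $X'(X'^*X')^{-1/2}.$ Otherwise
let $\pi(X)=1.$ The derivative of $\pi$ is bounded by $C/s(X).$ Hence
$$|\pi(X)-\pi(Y)|\leq C|X-Y|/s(X)$$
if $|X-Y|\leq s(X)/2,$ and for other $Y$ the same bound holds because $G$ is
bounded. The function $s^{-2}$ is locally integrable. Indeed, it is at most
the sum of the inverse squared distances from each column of $X'$ to the span
of the others, and this span has real codimension at least four.

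For $a$ in a small ball of matrices, $\pi(\cdot+a)$ restricts to a
diffeomorphism $\varphi_a$ of $G$ with uniformly Lipschitz inverse. The map
$\Pi_a=\varphi_a^{-1}\circ\pi(\cdot+a)$ is the identity on $G.$ For $X,Y$ in
the convex hull of $G,$ the average over $a$ of $|\Pi_aX-\Pi_aY|^2$ is at most
$C|X-Y|^2.$

Let $f=(1-\chi)k_0+\chi k_1.$ The average of $D(\Pi_af;S)$ is then at most
$CD(f;S).$ In the continuum this follows by applying Fatou's lemma to
difference quotients, which also shows that $\Pi_af\in H^1$ for almost every
$a.$ Take $k=\Pi_af$ for a suitable $a.$
\end{proof}

\subsubsection{An isoperimetric inequality}
Suppose the $n$ cells of a box with sides at most $\ell$ are divided into three
classes, with $n_+,n_-$ and $n_0$ members, and that no cell of the first class
shares a face with a cell of the second. Then
\begin{equation}\label{iso}
\min(n_+,n_-)\leq 3d\,\ell\,n_0.
\end{equation}
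To see this, join each ordered pair of cells by the path which adjusts the
coordinates in order. A given cell lies on at most $d\ell n$ paths, so
$n_+n_-\leq d\ell nn_0.$ If $n_0\leq n/3,$ then $\max(n_+,n_-)\geq n/3$ and
(\ref{iso}) follows. If $n_0>n/3$ it is obvious.

\subsection{Two-phase media}
Let $R$ be a large multiple of $8,$ and let $B=[0,R]^d.$ The signed depth of a
point in $B$ is
$$\tau(x)=\min_\mu\min(x_\mu,R-x_\mu).$$
We will use the larger cubes $B_1=\{\tau\geq-R/2\}$ and $B_2=\{\tau\geq-R\}.$
A cell which meets $B$ but is not contained in it is a {\em boundary cell}.
A {\em prism} is a box made of cells, obtained as follows. Take a
$(d-1)$-dimensional cube in a face of $B,$ at distance at least $2$ from the
boundary of that face, and extend it by the same distance, less than $R/4,$ on
both sides of the face.

\begin{Definition}\label{medium}
A {\em two-phase medium} consists of two $G$-valued maps $g_+,g_-$ and, for
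each $R,$ a gauge field $W_R$ and functionals $e_Q(g)\geq0$ depending only on
$g|_Q.$ The field $W_R$ is trivial on $\{\tau\leq-1\}.$ Writing
$E(g;S)=\sum_{Q\subset S}e_Q(g),$ we require the following, with constants
independent of $R$ and $Q.$
\begin{itemize}
\item[(a)] On any torus containing $B_2,$ the difference
$\cE_{W_R}(g)-\sum_Qe_Q(g)$ does not depend on $g.$
\item[(b)] If $Q\cap B=\emptyset$ then $e_Q=D_Q.$ If $Q\subset B$ then
$e_Q(kg_\pm)\leq CD_Q(k)$ for every $G$-valued $k.$ For all $Q,$
$$D_Q(g_\pm)\leq C,\quad e_Q(g)\leq C(1+D_Q(g)),\quad
D_Q(g)\leq C(1+E(g;3Q)).$$
\item[(c)] We have $\|g_+-hg_-\|_{L^2(Q)}\geq c>0$ for all $h\in G.$ For every
$\epsilon>0$ there is $\delta(\epsilon)\in(0,1]$ such that, if $5Q\subset B$
and $E(g;5Q)\leq\delta(\epsilon),$ then $D(gg_\pm^{-1};3Q)\leq\epsilon$ for
one of the two signs.
\item[(d)] For every prism there are a reflection $\rho$ of the prism, in a
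hyperplane perpendicular to the face, and an element $u\in G$ with the
following properties. The map $\tilde g=u(g\circ\rho)u^{-1}$ satisfies
$e_{\rho Q}(\tilde g)=e_Q(g)$ for all $g$ and all cells of the prism, and
$\tilde g_\pm$ is a constant left multiple of $g_\mp.$
\end{itemize}
\end{Definition}

Fix a two-phase medium. The letters $C,c$ will denote positive constants which
may depend on the medium, but not on $R.$

To record which state a map is in, set
$$o_Q^\pm(g)=\min_{h\in G}\|g-hg_\pm\|_{L^2(Q)},\qquad
\phi_Q=\frac{o_Q^--o_Q^+}{o_Q^-+o_Q^+},\qquad
\Phi=\sum_{Q\subset\{\tau\geq R/4\}}\phi_Q .$$
By (c) the denominator is at least $c.$ Thus $\Phi$ is continuous in the $L^2$
topology. Also $|\phi_Q|\leq1$ and $\phi_Q(g_\pm)=\pm1.$

Given $g$ and $\epsilon,$ a cell $Q$ with $5Q\subset B$ is {\em defective} if
$E(g;5Q)>\delta(\epsilon).$ Otherwise it is of {\em type} $+$ or $-,$ according
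to the sign provided by (c). By the Poincar\'e inequality there is
$\epsilon_0>0$ such that, for $\epsilon\leq\epsilon_0,$ a cell $Q$ of type
$\pm$ has $\pm\phi_{Q'}(g)\geq1/2$ for all $Q'\subset3Q.$ In particular the
type is well defined, and cells of opposite types are never adjacent.

\begin{Proposition}\label{barrier}
There is $c_0>0$ such that, for all large $R,$ every $g$ with $\Phi(g)=0$
satisfies
$$E(g;\{\tau\geq R/8\})\geq c_0R^{d-1}.$$
\end{Proposition}

\begin{proof}
Take $\epsilon=\epsilon_0.$ Let $n_+,n_-,n_0$ count the cells in
$\{\tau\geq R/4\}$ which are of type $+,$ of type $-,$ and defective. Since
$\Phi(g)=0,$ we have $n_\pm/2\leq n_\mp+n_0.$ Together with (\ref{iso}) this
gives $(R/2)^d\leq CRn_0.$ The energy in question is at least
$5^{-d}\delta(\epsilon_0)n_0.$
\end{proof}

\subsection{Removing an interface}
The energy near $\partial B$ is also of order $R^{d-1},$ and we do not know
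its minimum value. The next result shows that we do not need to know it.

\begin{Proposition}\label{surgery}
Let $K,\gamma>0,$ and let $R$ be sufficiently large. Suppose
$E(g;B_1)\leq KR^{d-1}.$ For either choice of sign there is a map $g',$ equal
to $g$ on $\{\tau\leq-R/8\}$ and to $g_\pm$ on $\{\tau\geq R/8\},$ such that
$$E(g';B_1)\leq E(g;B_1)-E(g;\{\tau\geq R/8\})+\gamma R^{d-1}.$$
\end{Proposition}

\begin{proof}
We treat the sign $+.$ Let $b$ be a large integer, and define types using
$\epsilon=b^{-2}$ and $\delta=\delta(b^{-2}).$ In this proof $C$ may depend on
$K$ but not on $b,$ and $R$ is large in terms of $K$ and $b.$

We first find two thin layers carrying little energy. Let
$T_m=\{m-2\leq|\tau|\leq m+b+2\}.$ A cell belongs to at most $b+4$ of these
sets. Since the harmonic series diverges, there is an integer $m\geq b,$
bounded in terms of $K$ and $b,$ for which
\begin{equation}\label{thin}
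E(g;T_m)\leq\frac{\delta}{mb^2}R^{d-1}.
\end{equation}
Set
$$S=\{|\tau|\leq m+b\},\quad S_{\rm in}=\{m\leq\tau\leq m+b\},\quad
S_{\rm out}=\{m\leq-\tau\leq m+b\}.$$
We have $|S|\leq CmR^{d-1},$ and hence $D(g;S)\leq CmR^{d-1}$ by (b).

Next we divide $S$ into prisms. Tile each face of $B$ by a grid of side
$\ell=mb,$ and keep the tiles at distance at least $m+b+2$ from the boundary
of the face. Extend them by $m+b$ on both sides. The resulting prisms lie in
$S$ and have disjoint interiors, and on each of them $\tau$ is the normal
coordinate. Let $\Sigma'$ consist of the cells of the prisms which touch a
lateral side. Let $\Sigma$ consist of $\Sigma'$ and the cells of $S$ outside
the prisms. For fixed $m,b,$ the latter are $O(R^{d-2})$ in number. A given
cell belongs to $\Sigma'$ for at most a fraction $C/\ell$ of the integer
translates of the grid. We may therefore choose the grids so that
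\begin{equation}\label{seam}
|\Sigma|+D(g;\Sigma')\leq CR^{d-1}/b.
\end{equation}

By (\ref{thin}), $S_{\rm in}$ contains at most $5^dR^{d-1}/(mb^2)$ defective
cells. In the part of each prism lying in $S_{\rm in},$ call the more numerous
of the two types the majority type, breaking ties arbitrarily. By (\ref{iso}),
the total number of cells of these boxes which are not of the majority type is
at most
\begin{equation}\label{minority}
C\ell R^{d-1}/(mb^2)=CR^{d-1}/b.
\end{equation}

In each prism whose majority type is $-,$ replace $g$ by the reflected map
$\tilde g$ of (d). Then use Proposition \ref{interp} to interpolate, across
$\Sigma',$ to the constant $1$ on the lateral sides of every prism. Extend by
$1$ to the rest of $S,$ and call the resulting map $g^1.$ The reflections
preserve $\tau$ and $\Sigma',$ so (\ref{seam}) gives
$D(g^1;\Sigma)\leq CR^{d-1}/b.$ By (b) and (d),
\begin{equation}\label{middle}
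E(g^1;\{|\tau|\leq m\})\leq E(g;\{|\tau|\leq m\})+CR^{d-1}/b.
\end{equation}
We also have
\begin{equation}\label{layers}
D(g;S_{\rm out})+D(g^1;S_{\rm out})+D(g^1g_+^{-1};S_{\rm in})
\leq CR^{d-1}/b.
\end{equation}
Indeed, the cells of $\Sigma$ contribute at most this amount. On $S_{\rm out}$
we have $e_Q=D_Q,$ so (\ref{thin}) applies. In $S_{\rm in},$ each of the at
most $CbR^{d-1}$ cells coming from a cell of the majority type contributes at
most $b^{-2}.$ A cell coming from any other cell $Q$ contributes at most
$C(1+E(g;3Q))$ by (b), and these terms are bounded using (\ref{thin}) and
(\ref{minority}).

Finally, apply Proposition \ref{interp} with $\chi=(|\tau|-m)/b.$ On
$S_{\rm out}$ we interpolate from $g^1$ to $g,$ and take this as $g'.$ On
$S_{\rm in}$ we interpolate from $g^1g_+^{-1}$ to $1,$ obtaining a map $k,$
and put $g'=kg_+.$ Both layers have at most $CbR^{d-1}$ cells, so by
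(\ref{layers}) and (b) the energy of $g'$ in them is at most $CR^{d-1}/b.$ Put
$g'=g^1$ between the layers, $g'=g$ outside them, and $g'=g_+$ on
$\{\tau\geq m+b\}.$ On this last set the energy vanishes by (b). The
Proposition now follows from (\ref{middle}) on choosing $b$ with
$C/b\leq\gamma.$
\end{proof}

\subsection{The main construction}

\begin{Proposition}\label{main}
Given a two-phase medium, there is an $R$ with the following property. Let $W$
be a gauge field on a torus. Suppose there are $n$ disjoint integer translates
of $B_2,$ on each of which $W$ is within $R^{-d/2},$ in the $L^2$ norm, of the
corresponding translate of $W_R.$ Then $\cN(W)\geq2^n.$
\end{Proposition}

\begin{proof}
Let $\Phi_1,\dots,\Phi_n$ be the translates of $\Phi.$ For
$\sigma\in\{\pm1\}^n,$ consider the set
$$X_\sigma=\{g:\sigma_i\Phi_i(g)\geq0\text{ for all }i\}.$$
It is nonempty by Proposition \ref{interp}. The functional $\cE_W$ attains its
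minimum on $X_\sigma.$ On the lattice this is by compactness. In the continuum
it follows from the direct method, since the $\Phi_i$ are continuous in $L^2.$

We claim that every minimizer has $\Phi_i\neq0$ for all $i.$ Granting this,
the set of minimizers consists of local minima of $\cE_W,$ and it is open and
closed in the corresponding sublevel set. Its components are therefore wells,
and different $\sigma$ give different wells.

To prove the claim, let $g$ be a minimizer and fix one of the cubes. We may
suppose that it is $B_2$ and that its sign is $+.$ Then $g$ minimizes $\cE_W$
among the maps with $\Phi\geq0$ which agree with $g$ off the interior of
$B_2.$

We first show that
\begin{equation}\label{cacc}
D_Q(g)\leq C\qquad\text{if }3Q\subset\{-R\leq\tau\leq-1\}.
\end{equation}
On the lattice this is trivial. In the continuum we argue as in \cite{hkl}.
Let $Q_r$ be the cube of side $r$ concentric with $Q,$ and let
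$I(r)=\int_{Q_r}|dg|^2.$ For $1\leq r<r'\leq3,$ Proposition \ref{interp} gives
a competitor equal to $1$ on $Q_r$ and to $g$ outside $Q_{r'}.$ Since
$\|W\|_{L^2(3Q)}\leq1,$ minimality gives
$I(r')\leq C\big(I(r')-I(r)+(r'-r)^{-2}\big).$ Hence
$$I(r)\leq\vartheta I(r')+(r'-r)^{-2}$$
with a fixed $\vartheta<1.$ Iterate this inequality along the radii
$3-2\lambda^j,$ $j\geq0,$ where $\vartheta<\lambda^2<1.$ We obtain
$I(1)\leq C.$

Next, suppose that $g'$ agrees with $g$ off the interior of $B_1,$ and that
$D(g;B_1)+D(g';B_1)\leq CR^d.$ Up to a term independent of the map, the
functionals (\ref{latE}) and (\ref{conE}) are affine in the gauge field. So (a)
and the Cauchy-Schwarz inequality give
\begin{equation}\label{compare}
\cE_W(g')-\cE_W(g)=E(g';B_1)-E(g;B_1)+O(1).
\end{equation}

By (\ref{cacc}) and Proposition \ref{interp}, there is a competitor $g^0$ equal
to $g_+$ on $B,$ to $1$ on $\{-R/2+1\leq\tau\leq-1\},$ and to $g$ off the
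interior of $B_1,$ with
$$E(g^0;B_1)\leq CR^{d-1},\qquad D(g^0;B_1)\leq CR^d.$$
Comparison with $g^0$ shows that $D(g;B_1)\leq CR^d.$ On the lattice there is
nothing to prove. In the continuum, (a) and minimality give
$$E(g;B_1)\leq CR^{d-1}+CR^{-d/2}D(g;B_1)^{1/2},$$
while (b) and (\ref{cacc}) give $D(g;B_1)\leq CR^d+CE(g;B_1).$ Thus
(\ref{compare}) applies to $g^0,$ and we find that $E(g;B_1)\leq KR^{d-1}$
with $K$ independent of $R.$

Suppose now that $\Phi(g)=0.$ Let $g'$ be given by Proposition \ref{surgery}
with $\gamma=c_0/2.$ Then $\Phi(g')>0,$ and $D(g';B_1)\leq CR^d$ by (b) and
(\ref{cacc}). By Proposition \ref{barrier} and (\ref{compare}),
$$\cE_W(g')-\cE_W(g)\leq-\tfrac12c_0R^{d-1}+O(1).$$
Since $d\geq2,$ this contradicts minimality when $R$ is large.
\end{proof}

\section{Examples of two-phase media}

We identify $SU(2)$ with the unit quaternions and place it in the upper left
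corner of $G.$ Let $P$ be the projection onto the first two coordinates of
$\C^N.$ In linear formulas the quaternions $\qi,\qj,\qk$ are extended by zero
to $N\times N$ matrices, so that $\qi^2=-P.$ Group elements are extended by
the identity. Observe that if $g$ is a $G$-valued map and $g(1-P)$ is
constant, then a constant left multiple of $g$ takes values in $SU(2).$

\subsection{A constant field on the lattice}
Fix $0<\theta<\pi/2.$ In this subsection we write $c=\cos\theta,$
$s=\sin\theta,$ and $\kappa=(1+s^2)^{1/2}.$ Define
$$U_1=\frac{c+s(\qi+\qj)}{\kappa},\qquad
U_2=\frac{c+s(\qi-\qj)}{\kappa},\qquad U_\mu=1\quad(\mu\geq3),$$
$$g_+(x)=e^{\theta(x_1+x_2)\qi},\qquad g_-(x)=e^{\theta(x_1-x_2)\qj}.$$
Let $W_R$ equal $U_\mu$ on the links in direction $\mu$ contained in $B,$ and
$1$ on all other links.

\begin{Theorem}\label{latmed}
The fields $W_R$ and the maps $g_\pm$ form a two-phase medium.

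Therefore, for every $\epsilon>0$ there is $a>0$ such that, for all large $L,$
some gauge field $U$ on $(\Z/L\Z)^d$ has $|U_{xy}-1|<\epsilon$ on every link
and $\cN(U)\geq e^{aL^d}.$
\end{Theorem}

\begin{proof}
Consider a plaquette in the directions $1,2.$ Let $f_{00},f_{10},f_{01},f_{11}$
be the values of $gP$ at its corners, and put
$$X=\tfrac12(f_{11}+f_{00}),\quad Y=\tfrac12(f_{11}-f_{00}),\quad
X'=\tfrac12(f_{10}+f_{01}),\quad Y'=\tfrac12(f_{10}-f_{01}).$$
Define
\begin{equation}\label{q}
q(g)=|X'-cX+sY\qi|^2+|Y'\qj+sX+cY\qi|^2.
\end{equation}
Up to a common left factor, $(X,Y,X',Y')$ equals $(c,s\qi,1,0)$ for $g_+$ and
$(1,0,c,s\qj)$ for $g_-.$ Hence $q(g_\pm)=0.$

When (\ref{q}) is expanded, the terms in $\la X,Y\qi\ra$ cancel and the squares
add up to a constant. What remains is $-\frac12\sum\la f_xJ_{xy},f_y\ra,$
summed over the four sides, where
\begin{equation}\label{J}
J_{\rm bottom},\,J_{\rm top}=c+s(\qi+\qj)\mp c\qk,\qquad
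J_{\rm left},\,J_{\rm right}=c+s(\qi-\qj)\pm c\qk.
\end{equation}
The two plaquettes in the directions $1,2$ which contain a given link in
direction $\mu\leq2$ thus contribute a total of $2\kappa U_\mu.$

For $Q\subset B$ we accordingly define
\begin{multline*}
e_Q(g)=\frac{2^{3-d}}{\kappa}\sum q(g)
+2^{1-d}\sum_{\mu\leq2}|(g_y-g_x)(1-P)|^2\\
+2^{1-d}\sum_{\mu\geq3}|g_y-g_x|^2.
\end{multline*}
The first sum is over the plaquettes of $Q$ in the directions $1,2,$ and the
others are over the links of $Q$ in the indicated directions. For cells
disjoint from $B,$ let $e_Q=D_Q.$ By (\ref{J}), the difference between
$\cE_{W_R}$ and the sum of all these terms is a constant plus a sum of bounded
terms of the form $\la g_xJ'_{xy},g_y\ra,$ over links belonging to boundary
cells. Share each such term equally among the boundary cells containing the
link, and add a common constant to make the results nonnegative. This defines
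$e_Q$ for boundary cells.

Property (a) holds by construction. In (b), all the quantities $e_Q$ and $D_Q$
are bounded. The inequality $e_Q(kg_\pm)\leq CD_Q(k)$ holds because $e_Q$ is a
sum of squares of linear expressions which vanish on constant left multiples of
$g_\pm.$

For (d), note that every face of $B$ is parallel to the direction $1$ or to the
direction $2.$ We combine a reflection of $x_2$ with the inner automorphism
$\qi\leftrightarrow\qj,$ $\qk\mapsto-\qk,$ and a reflection of $x_1$ with the
inner automorphism $\qi\leftrightarrow-\qj,$ $\qk\mapsto-\qk.$ Reversing a link
replaces its coefficient by the adjoint. Each operation thus preserves the
$U_\mu$ and the coefficients (\ref{J}), and exchanges $g_+$ and $g_-$ up to
constants.

We turn to (c). Integer translations multiply $g_\pm$ on the left by constants,
so it is enough to consider one cell. On each link in the direction $1$ or $2$
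we have
\begin{equation}\label{differ}
g_+(x)^{-1}g_+(y)\neq g_-(x)^{-1}g_-(y),
\end{equation}
which gives the first assertion. For the second, by compactness it suffices to
show that $E(g;5Q)=0$ implies $g=hg_\pm$ on $5Q,$ with $h$ constant.

If the energy vanishes, $g$ depends only on $x_1,x_2,$ and $g(1-P)$ is
constant. So we may assume that $g$ is quaternion-valued. On one plaquette the
equation $q=0$ determines $X',Y'$ from $X,Y.$ Its solutions therefore form a
left quaternionic vector space of dimension two, spanned by $g_+$ and $g_-.$
By (\ref{differ}), the coefficients are determined by the values on any one
side. Hence $g=\xi g_++\eta g_-$ on all of $5Q,$ with constant quaternions
$\xi,\eta.$ Since $g$ has constant length,
${\rm Re}(\bar\eta\xi\,g_+\bar g_-)$ is constant. The four components of
$g_+\bar g_-$ span the same space of functions as
$$\cos2\theta x_1,\quad\sin2\theta x_1,\quad\cos2\theta x_2,\quad
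\sin2\theta x_2.$$
These four functions and the constant $1$ are linearly independent on any
$3\times3$ square of sites. Thus $\bar\eta\xi=0,$ which proves (c).

For the last statement, choose $\theta$ small, place $\lfloor L/4R\rfloor^d$
disjoint copies of $W_R$ on the torus, and apply Proposition \ref{main}.
\end{proof}

\begin{Remark}
The matrices $U_1,U_2$ are the hopping matrices of a lattice model with Rashba
spin-orbit coupling. It is well known that the lowest band of this model has
four minima (see e.g.\ \cite{czpt}). The maps $g_\pm$ are built from the
corresponding plane waves.
\end{Remark}

\subsection{A periodic connection}
Let $\psi=\cos2\pi x_1.$ For a large constant $\Lambda,$ define functions of
$x_1$ by
$$p=e^{-2\psi},\qquad \nu=(\Lambda-p^2-\psi'^2)^{1/2},\qquad
\lambda=\frac{p^2-\psi''/2}{\nu},\qquad H=\lambda+\nu.$$
They are real analytic, even, and of period one, and they satisfy
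\begin{equation}\label{ode}
p'=-2\psi'p,\qquad\nu'=2\psi'\lambda,\qquad\psi''+2(\lambda\nu-p^2)=0.
\end{equation}
Let $r=(\lambda-\nu)/(2p).$ Since $r/\sqrt\Lambda\to-1/(2p)$ as
$\Lambda\to\infty,$ we may fix $\Lambda$ so that $r$ is not constant.

For real functions $u,v$ of $x_1,x_2,$ consider the one-form
$\omega=\omega_1dx_1+\omega_2dx_2$ with
\begin{equation}\label{omega}
\omega_1=(\lambda+pu)\qi+pv\,\qj,\qquad
\omega_2=pv\,\qi+(\nu-pu)\qj+\psi'\qk.
\end{equation}
By (\ref{ode}), the three components of the equation
$\partial_1\omega_2-\partial_2\omega_1+[\omega_1,\omega_2]=0$ reduce to
\begin{equation}\label{flat}
\partial_1v=\partial_2u,\qquad\partial_1u=-\partial_2v,\qquad
u^2+v^2+2ru=1.
\end{equation}
These equations hold for $u=0,$ $v=\pm1.$ Let $g_\pm:\R^d\to SU(2)$ be
solutions of $g^{-1}dg=\omega$ for these two choices.

Now let
$$A^0=H\qi\,dx_1+(H\qj+\psi'\qk)\,dx_2.$$
Let $\chi(x)=\prod_\mu\zeta(x_\mu)\zeta(R-x_\mu),$ where $\zeta:\R\to[0,1]$ is
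smooth, equals $1$ on $[0,\infty),$ and vanishes on $(-\infty,-1/2].$ We set
$W_R=\chi A^0.$

\begin{Theorem}\label{conmed}
The connections $W_R$ and the maps $g_\pm$ form a two-phase medium.

Therefore there is $a>0$ such that, for all large integers $L,$ some smooth
connection $A$ on $\R^d/L\Z^d,$ with each derivative bounded independently of
$L,$ has $\cN(A)\geq e^{aL^d}.$
\end{Theorem}

\begin{proof}
Let $\cL$ be the linear differential operator which sends a matrix-valued map
$g$ to the list
$$\partial_1g\,\qi+(\partial_2g-\psi'g\qk)\qj+HgP;\qquad
\partial_\mu g\,(1-P)\ \ (\mu\leq2);\qquad\partial_\mu g\ \ (\mu\geq3).$$
Let
$$\cJ(g)=2\la\partial_1g,\partial_2g\,\qk\ra
=\partial_1\la g,\partial_2g\,\qk\ra-\partial_2\la g,\partial_1g\,\qk\ra.$$
If $g$ is $G$-valued, then $\la\partial_1g,gP\ra=0,$ and expanding the squares
gives
\begin{equation}\label{sos}
|dg-gA^0|^2+\cJ(g)=|\cL g|^2+2H^2.
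\end{equation}
For any matrix-valued $f,$ the principal part of $\cL f$ has squared norm
$|df|^2+\cJ(f),$ and $\cJ(f)$ integrates to zero if $f$ has compact support.
Using a cutoff function, we obtain for concentric cubes $S\Subset S'$ the
estimate
\begin{equation}\label{elliptic}
\int_S|df|^2\leq C\int_{S'}\big(|\cL f|^2+|f|^2\big),
\end{equation}
where $C$ depends on the sizes of the cubes.

Let $e_Q(g)$ be the integral over $Q$ of
$$e=(1-\chi)|dg|^2+\chi|\cL g|^2
+\partial_1\chi\,\la g,\partial_2g\,\qk\ra
-\partial_2\chi\,\la g,\partial_1g\,\qk\ra+C_0\mathbf 1_\partial,$$
where $\mathbf 1_\partial$ is the indicator function of the boundary cells. Up
to a term independent of $g,$ the density $|dg-gW_R|^2$ equals
$(1-\chi)|dg|^2+\chi|dg-gA^0|^2.$ So (a) follows from (\ref{sos}) by
integration by parts.

The function $1-\chi$ is nonnegative and has bounded second derivatives, so
$|d\chi|^2\leq C(1-\chi).$ For $C_0$ large we therefore have
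$$e\geq\tfrac12(1-\chi)|dg|^2+\chi|\cL g|^2\geq0.$$
Since $|\cL g|^2\leq C(1+|dg|^2),$ it follows that $|\cL g|^2\leq C(1+e).$ By
(\ref{elliptic}), $D_Q(g)\leq C(1+E(g;3Q)).$ An $SU(2)$-valued map satisfies
$\cL g=0$ exactly when $g^{-1}dg$ has the form (\ref{omega}). In particular
$\cL g_\pm=0,$ so that $|\cL(kg_\pm)|\leq C|dk|.$ The rest of (b) is clear.

For (d), we combine a reflection $x_2\mapsto n-x_2$ with conjugation by $\qi,$
and a reflection $x_1\mapsto n-x_1$ with conjugation by $\qj,$ where $n\in\Z.$
Each operation preserves $A^0$ and $\cJ,$ and changes the sign of $v$ in
(\ref{omega}). On a prism $\chi$ depends only on the normal coordinate. Thus an
operation which reflects a tangential coordinate also preserves $e.$

For (c) it is enough, by periodicity, to consider one cell. The first assertion
holds because $g_+^{-1}dg_+\neq g_-^{-1}dg_-.$ Suppose that
$E(g_n;5Q)\to0.$ By (\ref{elliptic}) and Rellich's theorem, a subsequence
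converges in $L^2$ on compact subsets of the interior of $5Q.$ Applying
(\ref{elliptic}) to differences, we see that it converges in $H^1(3Q).$ The
limit $g$ is $G$-valued and satisfies $\cL g=0,$ so it is smooth by
ellipticity. It remains to show that $g=hg_\pm$ with $h$ constant.

Since $g(1-P)$ is constant, we may assume that $g$ is $SU(2)$-valued. Then
$g^{-1}dg$ has the form (\ref{omega}), with $u,v$ satisfying (\ref{flat}). The
first two equations say that $F=u-iv$ is holomorphic. Suppose $u$ is not
identically zero. On a disc where $u\neq0,$ the third equation gives
$$\frac{F-i}{F+i}=\frac{|F|^2-1-2iu}{|F+i|^2}=-\frac{2u}{|F+i|^2}\,(r+i).$$
So $\arg(r+i)$ is harmonic on the disc. As it depends only on $x_1,$ it is
affine there. It is also real analytic and periodic on $\R,$ and must therefore
be constant, contrary to the choice of $\Lambda.$ Hence $u=0$ and $v=\pm1,$
which proves (c).

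The last statement follows from Proposition \ref{main}, as in Theorem
\ref{latmed}.
\end{proof}

\begin{Remark}
This example is taken from surface theory. The first component of $\cL$ is a
Dirac operator, and its solutions of constant length describe immersions in
$\R^3$ with given metric and mean curvature \cite{friedrich,kpp}. Equations
(\ref{flat}) are the Codazzi and Gauss equations, and $g_\pm$ correspond to a
Bonnet pair of helicoidal surfaces, as studied by Roussos \cite{roussos}. The
harmonicity argument which excludes a third solution is classical in that
subject.
\end{Remark}

\section{Random gauge fields}

By Proposition \ref{main}, it now suffices to show that a random field is close
to $W_R$ on a positive fraction of a family of disjoint cubes. We will use
Chernoff's bound in the following form. Suppose each of $n$ events has
probability at least $p_0$ conditionally on the outcomes of the preceding ones.
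Then at least $p_0n/2$ of them occur, except with probability at most
$e^{-p_0n/8}.$

\subsection{The Wilson measure}
Let $\mu_{\beta,L}$ be the probability measure on gauge fields on $(\Z/L\Z)^d$
whose density with respect to Haar measure is proportional to
$\exp(\beta\sum{\rm Re\ tr}\,U_\square).$ The sum is over plaquettes, and
$U_\square$ is the holonomy around the plaquette.

\begin{Theorem}\label{wilson}
Let $N\geq2$ and $d\geq2.$ There are constants $C$ and $L_0,$ depending only on
$N$ and $d,$ such that the following holds. Let $\beta\in\R$ and
$c_\beta=e^{-C(1+|\beta|)}.$ Then for all $L\geq L_0,$
$$\mu_{\beta,L}\big\{U:\cN(U)\geq e^{c_\beta L^d}\big\}
\geq1-e^{-c_\beta L^d}.$$
Moreover, $\cN(U)\leq e^{CL^d}$ for every $U.$
\end{Theorem}

\begin{proof}
Take the medium of Theorem \ref{latmed} with $\theta=\pi/4,$ and fix $R$ as in
Proposition \ref{main}. The torus contains $\lfloor L/4R\rfloor^d$ disjoint
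translates of $B_2.$ The links of one translate belong to a bounded number of
plaquettes. Conditionally on all other links, their law therefore has density
at least $e^{-C|\beta|}$ with respect to Haar measure. So they are within
$R^{-d/2}$ of $W_R$ with conditional probability at least $e^{-C(1+|\beta|)}.$
The lower bound follows from Chernoff's bound and Proposition \ref{main}.

The critical set of $\cE_U$ is a real algebraic subset of $\R^{2N^2L^d},$
defined by equations of degree at most $N.$ The function $\cE_U$ is constant on
each of its components, so every well is one of these components. By Milnor's
theorem \cite{milnor}, a subset of $\R^m$ defined by polynomial equations of
degree at most $k$ has at most $k(2k-1)^{m-1}$ components. This gives the upper
bound.
\end{proof}

\subsection{Gaussian measures}

\begin{Theorem}\label{gauss}
Let $N\geq2,$ $d\geq2,$ and $t>0,$ and let $s>d/2$ be an integer. Let $A$ be
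the centered Gaussian $\mathfrak{su}(N)$-valued one-form on $\R^d/L\Z^d$ with
covariance $t^2(1-\Delta)^{-s}.$ There is $c>0$ such that, for all large
integers $L,$ we have $\cN(A)\geq e^{cL^d}$ with probability at least
$1-e^{-cL^d}.$
\end{Theorem}

\begin{proof}
Take the medium of Theorem \ref{conmed}, and fix $R$ as in Proposition
\ref{main}. Choose $\lfloor L/5R\rfloor^d$ disjoint open cubes $O_i$ of side
$4R,$ each concentric with an integer translate $B_{2,i}$ of $B_2.$

The Cameron-Martin space of $A$ is $H^s,$ with inner product given by the
differential operator $t^{-2}(1-\Delta)^s.$ Its subspaces $H^s_0(O_i)$ are
therefore mutually orthogonal. Correspondingly
$$A=A'+\sum_iA_i,$$
a sum of independent centered Gaussian fields (see \cite{bogachev}). The field
$A_i$ vanishes outside $O_i,$ and up to translation its law does not depend on
$i$ or $L.$ This law has full support in $L^2(O_i),$ since $H^s_0(O_i)$ is
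dense there. The field $A'$ satisfies $(1-\Delta)^sA'=0$ in each $O_i.$

By Jensen's inequality,
$$\mathbb E\exp\frac{\|A'\|_{L^2}^2}{4t^2}
\leq\mathbb E\exp\frac{\|A\|_{L^2}^2}{4t^2}
\leq\exp\big(C\,{\rm tr}\,(1-\Delta)^{-s}\big)\leq e^{CL^d}.$$
So $\|A'\|_{L^2}^2\leq CL^d,$ except with probability at most $e^{-L^d}.$ In
that case $\|A'\|_{L^2(O_i)}\leq C$ for at least half of the indices $i.$ By
interior elliptic estimates, for these indices the restriction of $A'$ to
$B_{2,i}$ lies, after translation, in a fixed compact subset of $L^2(B_2).$

A measure of full support gives uniformly positive mass to the balls of a fixed
radius with centers in a compact set. Hence, conditionally on $A',$ the events
that $A$ is within $R^{-d/2}$ of the translate of $W_R$ on these cubes are
independent, and their probabilities are bounded below. The Theorem follows
from Chernoff's bound and Proposition \ref{main}.
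\end{proof}

\section{Conclusions}

\subsection{The rate of growth}
Theorem \ref{wilson} shows that $\log\cN(U)$ is of the order of the volume. We
have not shown that $L^{-d}\log\cN(U)$ converges. Nor have we determined how
the rate behaves as $\beta\to\infty;$ our constant $c_\beta$ comes from one
rare pattern, and is presumably far too small. In particular we make no claim
about the number of copies per unit of physical volume in the continuum limit
of the Wilson measure.

\subsection{Exceptional orbits}
The lower bound does not hold for every gauge field. For $G=SU(2)$ and $U=1,$
the functional (\ref{latE}) is the energy of a ferromagnet with spins in $S^3.$
Markdahl, Thunberg and Gon\c{c}alves \cite{mtg} showed that on a connected
graph the only local minima of this energy are the constant maps. Thus
$\cN(1)=1,$ while by Theorem \ref{latmed} there are fields arbitrarily close to
$1$ on every link which have exponentially many wells.

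\subsection{Other actions}
Proposition \ref{main} makes no assumption about the field outside the chosen
cubes, and the only property of the Wilson measure we used is a lower bound on
local conditional probabilities. Theorem \ref{wilson} therefore holds, with the
same proof and with constants depending on the action, for any lattice action
given by a uniformly bounded interaction of finite range.

\end{document}
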